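# A short proof that even sampling measures have Muckenhoupt Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov proved that an even sampling measure for the Paley–Wiener space $PW_a$ is the spectral measure of a unique Hamiltonian $\operatorname{diag}(w,1/w)$ with $w\in A_2[0,a]$. We give a direct, self-contained proof. The $A_2$ inequality comes from estimating one matrix element of the operator $f\mapsto (f-f(0))/z$. The proof uses no inverse spectral theorem and no approximation of the measure. It gives $[w]_{A_2}\le 2c_2/c_1$, where $c_1,c_2$ are the sampling constants, and this linear order is optimal.

## 1. Introduction

Let $PW_r$ be the space of functions $f(z)=\int_{-r}^r\varphi(\xi)e^{i\xi z}d\xi$ with $\varphi\in L^2[-r,r]$; in particular $PW_0=\{0\}$. A positive measure $\mu$ on $\mathbb R$ is *sampling* for $PW_a$ if there are $c_1,c_2>0$ such that
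$$
c_1\int|f|^2dx\le\int|f|^2d\mu\le c_2\int|f|^2dx,\qquad f\in PW_a. \tag{1}
$$
Throughout the paper,
$$
\kappa=\frac{c_2}{c_1},\qquad \langle f,g\rangle=\frac1\pi\int f\bar g\,d\mu,\qquad \|f\|^2=\langle f,f\rangle .
$$

Let $w>0$ with $w,1/w\in L^1[0,a]$. Put $\mathcal H=\operatorname{diag}(w,1/w)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Write the solution of $J\Theta'=z\mathcal H\Theta$, $\Theta(0)=(1,0)^T$, as $\Theta(r,z)=(A_r(z),-B_r(z))^T$. With $d\alpha=w\,dr$ and $d\beta=dr/w$, the system reads
$$
B_r(z)=z\int_0^rA_s(z)\,d\alpha(s),\qquad A_r(z)=1-z\int_0^rB_s(z)\,d\beta(s). \tag{2}
$$
The measure $\mu$ is *spectral* for $\mathcal H$ if the transform
$$
(UX)(z)=\int_0^aX_1(s)A_s(z)\,d\alpha(s)+\int_0^aX_2(s)B_s(z)\,d\beta(s) \tag{3}
$$
is an isometry from $L^2(\alpha)\oplus L^2(\beta)$ into $L^2(\mu/\pi)$. This is the definition in [1], whose Weyl–Titchmarsh transform is $\pi^{-1/2}U(X_1,-X_2)$.

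**Theorem.** *Let $\mu$ be an even measure satisfying (1). There is a unique weight $w$ with $w,1/w\in L^1[0,a]$ such that $\mu$ is spectral for $\operatorname{diag}(w,1/w)$. It belongs to $A_2[0,a]$, and*
$$
[w]_{A_2}:=\sup_{I}\frac1{|I|^2}\int_Iw\int_I\frac1w\le2\kappa,
$$
*where $I$ runs over the subintervals of $[0,a]$.*

### Previous work

The theorem is due to Bessonov [1, Theorem 1]. His bound is $2^{42}\kappa^{14}$ after normalizing $c_2=1$. His proof approximates $\mu$ using structure theorems for truncated Toeplitz operators, and solves the approximating problems by Gelfand–Levitan theory. It obtains uniform $A_2$ bounds from integrals over simplices of all dimensions, and passes to the limit using the reverse Hölder inequality. It also uses de Branges' ordering theorem and the Krein–de Branges type formula.

A second argument [2] treats measures, not necessarily even, with a density bounded above and below. It replaces the simplex integrals by entropy estimates from the Szegő theory of Bessonov and Denisov [3], and keeps the approximation and the passage to the limit. These are the only two routes to the $A_2$ property that I know of. For later work on these systems see [8] and the 2026 survey [9].

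### What is new

We construct two measures $\alpha,\beta$ directly from $\mu$. Two observations then replace the machinery above.

1. The inequality $\alpha(I)\beta(I)\le2\kappa|I|^2$ holds because equivalent norms on $PW_t$ induce equivalent norms on $PW_t/PW_s$. No regularity of $\alpha,\beta$ is needed (§2).
2. Together with the type formula, this inequality itself forces $\alpha$ and $\beta$ to be absolutely continuous (§4). So no approximation is needed.

The remaining ingredients are classical ideas, which we prove in the form needed.

- Lemma 2 is an operator identity of the kind used by L. A. Sakhnovich [11].
- Lemma 3 is an instance of the Livšic–Brodskii triangular representation [6, 7].
- The description of $\alpha,\beta$ by norms of projections appears in Bessonov–Romanov [4].
- Lemma 4 is the diagonal case of the Krein–de Branges type formula [5, 10].
- The uniqueness argument is modelled on the proof of de Branges' ordering theorem [5].

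The proof of the Theorem occupies §§2–5 and assumes only textbook real, complex and Hilbert space analysis. Section 6 shows that the linear bound is optimal and extends the existence proof to measures that are not even.

## 2. The $A_2$ inequality

By (1), $PW_a$ is a Hilbert space under $\langle\cdot,\cdot\rangle$, with continuous point evaluations. All adjoints and projections refer to this inner product.

Let $P_r$ be the orthogonal projection onto $PW_r$, and put $P_I=P_t-P_s$ for $I=[s,t]\subset[0,a]$. The family $P_r$ is strongly continuous, because $\overline{\bigcup_{s<r}PW_s}=PW_r=\bigcap_{t>r}PW_t$. Since $\mu$ is even, the reflection $f(z)\mapsto f(-z)$ is unitary. Thus even and odd functions are orthogonal, and each $P_r$ preserves parity. Define
$$
(Rf)(z)=\frac{f(z)-f(0)}z .
$$

**Lemma 1.** *The operator $R$ is bounded on $PW_a$, maps each $PW_t$ into itself, and satisfies*
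$$
\|P_IRP_I\|\le\sqrt{\kappa/2}\;|I|.
$$

*Proof.* Let $I=[s,t]$ and $f(z)=\int_{-t}^t\varphi(\xi)e^{i\xi z}d\xi$. Since $(e^{i\eta z}-1)/z=i\int_0^\eta e^{i\xi z}d\xi$, we have $(Rf)(z)=\int_{-t}^t\varphi_1(\xi)e^{i\xi z}d\xi$, where
$$
\varphi_1(\xi)=i\int_\xi^t\varphi\quad(\xi>0),\qquad \varphi_1(\xi)=-i\int_{-t}^\xi\varphi\quad(\xi<0).
$$
So $Rf\in PW_t$. Let $E=\{s<|\xi|<t\}$. By Cauchy–Schwarz, $\int_E|\varphi_1|^2\le\frac12|I|^2\int_E|\varphi|^2$.

Now $\|P_If\|=\min_{g\in PW_s}\|f-g\|$, so (1) and Plancherel's theorem give
$$
2c_1\int_E|\varphi|^2\le\|P_If\|^2\le2c_2\int_E|\varphi|^2 .
$$
The same holds for $Rf$ and $\varphi_1$. Hence $\|P_IRf\|^2\le\frac\kappa2|I|^2\|P_If\|^2$. The case $I=[0,a]$ shows that $R$ is bounded. ∎

Let $k\in PW_a$ represent evaluation at zero: $\langle f,k\rangle=f(0)$. It is orthogonal to all odd functions, so it is even.

**Lemma 2.** *There is an odd $\ell\in PW_a$ such that $D=R-R^*$ is given by*
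$$
Df=\langle f,\ell\rangle k-\langle f,k\rangle\ell. \tag{4}
$$

*Proof.* Fix an even $e\in PW_a$ with $e(0)=1$, and put $\ell=-De$. The operator $R$ interchanges even and odd functions, hence so does $R^*$. Thus $\ell$ is odd and $\langle De,e\rangle=0$.

If $f(0)=g(0)=0$, then both $\langle Rf,g\rangle$ and $\langle f,Rg\rangle$ equal $\frac1\pi\int x\,Rf\,\overline{Rg}\,d\mu$, so $\langle Df,g\rangle=0$. For arbitrary $f,g$, apply this to $f-f(0)e$ and $g-g(0)e$. Since $D^*=-D$, the result is
$$
\langle Df,g\rangle=\langle f,\ell\rangle\overline{g(0)}-f(0)\langle\ell,g\rangle,
$$
which is (4). ∎

Put $k_r=P_rk$ and $\ell_r=P_r\ell$. The continuous nondecreasing functions $\|k_r\|^2$ and $\|\ell_r\|^2$ define finite measures $\alpha,\beta$ on $[0,a]$ without atoms:
$$
\alpha(I)=\|P_Ik\|^2,\qquad\beta(I)=\|P_I\ell\|^2 .
$$
By (4), parity and Lemma 1,
$$
\alpha(I)\beta(I)=\langle DP_I\ell,P_Ik\rangle\le2\|P_IRP_I\|\,\|P_I\ell\|\,\|P_Ik\|\le\sqrt{2\kappa}\,|I|\sqrt{\alpha(I)\beta(I)}.
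$$
Therefore, for every interval $I\subset[0,a]$,
$$
\boxed{\ \alpha(I)\beta(I)\le2\kappa|I|^2.\ } \tag{5}
$$

## 3. The canonical system

Define
$$
A_r(z)=1-z\ell_r(z),\qquad B_r(z)=zk_r(z).
$$
These functions are continuous in $r$. Define $U$ by (3), using the measures just constructed.

**Lemma 3.** *The functions $A,B$ satisfy (2). The transform $U$ is an isometry, and it maps the pairs supported in $[0,r]$ onto $PW_r$.*

*Proof.* Let $f\in PW_a$, $I=[s,t]$ and $g=P_If$. Since $g\perp PW_s$ and $R$ preserves $PW_s$, we have $P_sR^*g=0$. Also $Rg\in PW_t$. By (4),
$$
Rg=P_sDg+P_IRg=\langle g,\ell\rangle k_s-\langle g,k\rangle\ell_s+P_IRg .
$$
Substituting this in $g(z)=\langle g,k\rangle+z(Rg)(z)$ gives
$$
(P_If)(z)=A_s(z)\langle f,k_t-k_s\rangle+B_s(z)\langle f,\ell_t-\ell_s\rangle+z(P_IRP_If)(z).
$$
Sum over the partition of $[0,a]$ into $n$ equal intervals. By orthogonality and Lemma 1,
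$$
\Bigl\|\sum_IP_IRP_If\Bigr\|\le\sqrt{\kappa/2}\;\frac an\,\|f\|\longrightarrow0.
$$
The function $s\mapsto\langle f,k_s\rangle$ has bounded variation, since $\sum_I|\langle P_If,P_Ik\rangle|\le\|f\|\|k\|$ for every partition. The same holds for $\langle f,\ell_s\rangle$. In the limit we obtain
$$
f(z)=\int_0^aA_s(z)\,d\langle f,k_s\rangle+\int_0^aB_s(z)\,d\langle f,\ell_s\rangle. \tag{6}
$$

By construction,
$$
\langle k_r,k_s\rangle=\alpha([0,\min(r,s)]),\qquad\langle\ell_r,\ell_s\rangle=\beta([0,\min(r,s)]),\qquad\langle k_r,\ell_s\rangle=0. \tag{7}
$$
Taking $f=k_r$ and $f=\ell_r$ in (6), we find $k_r=\int_0^rA_s\,d\alpha$ and $\ell_r=\int_0^rB_s\,d\beta$. These are the equations (2).

They also say that $k_r=U(1_{[0,r]},0)$ and $\ell_r=U(0,1_{[0,r]})$. By (7), $U$ maps pairs of step functions isometrically into $PW_a$. Such pairs are dense, and $X\mapsto(UX)(z)$ is continuous for each $z$, so $U$ is an isometry on the whole space.

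The pairs supported in $[0,r]$ are mapped onto the closed span of $\{k_s,\ell_s:s\le r\}$, which lies in $PW_r$. If $f\in PW_r$ is orthogonal to this span, then it is orthogonal to $k_s,\ell_s$ for all $s$, and $f=0$ by (6). ∎

For any system (2), put
$$
K_r(z)=\int_0^r|A_s(z)|^2d\alpha(s)+\int_0^r|B_s(z)|^2d\beta(s).
$$
This is the supremum of $|(UX)(z)|^2$ over unit vectors $X$ supported in $[0,r]$. For our system, Lemma 3 gives $K_r(z)=\sup\{|f(z)|^2:f\in PW_r,\ \|f\|\le1\}$. So (1) and Plancherel's theorem yield
$$
\frac{\sinh 2ry}{2c_2\,y}\le K_r(iy)\le\frac{\sinh 2ry}{2c_1\,y},\qquad y>0. \tag{8}
$$

## 4. The weight

It remains to show that $d\alpha=w\,dr$ and $d\beta=dr/w$ for some $w$. We first prove the type formula.

**Lemma 4.** *Let $\alpha,\beta$ be any finite measures on $[0,a]$ without atoms, with $\alpha([0,s])>0$ for all $s>0$. Let $A,B$ be a solution of (2) that is continuous in $r$. Put*
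$$
\nu=\alpha+\beta,\qquad p=\frac{d\alpha}{d\nu},\qquad q=\frac{d\beta}{d\nu},\qquad\tau(r)=\int_0^r\sqrt{pq}\,d\nu.
$$
*For each $r\in(0,a]$ and $\varepsilon>0$ there is $C>0$ such that*
$$
C^{-1}e^{2(\tau(r)-\varepsilon)|\operatorname{Im}z|}\le K_r(z)\le Ce^{2(\tau(r)+\varepsilon)|z|}\qquad\text{whenever }|\operatorname{Re}z|\le|\operatorname{Im}z|.
$$

*Proof.* Fix such a $z$ and put $y=\operatorname{Im}z$. All functions differentiated below are continuous and of bounded variation, so the usual product and chain rules apply.

*Lower bound.* By (2),
$$
B_s\overline{A_s}=z\int_0^s|A|^2d\alpha-\bar z\int_0^s|B|^2d\beta .
$$
Taking imaginary parts gives $|AB|\ge|y|K$. Since $\operatorname{Re}z^2\le0$, the identity also gives $\operatorname{Re}(zB\bar A)\le0$. Thus $d|A|^2=-2\operatorname{Re}(zB\bar A)\,d\beta\ge0$, so $|A|\ge1$ and $K_s\ge\alpha([0,s])$. Moreover,
$$
dK=(p|A|^2+q|B|^2)\,d\nu\ge2|AB|\,d\tau\ge2|y|K\,d\tau.
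$$
Hence $K_r\ge\alpha([0,s])\,e^{2|y|(\tau(r)-\tau(s))}$ for $0<s\le r$. Choose $s$ with $\tau(s)\le\varepsilon$.

*Upper bound.* For a smooth positive function $\theta$ on $[0,r]$, put $N=\theta|A|^2+|B|^2/\theta$. Since $2|AB|\le N$, the equations (2) give
$$
dN\le N\,|\theta'/\theta|\,ds+|z|\,N\,(\theta q+p/\theta)\,d\nu .
$$
Therefore $\sup_{[0,r]}N$, and with it $K_r$, is at most
$$
C_\theta\exp\Bigl(|z|\int_0^r(\theta q+p/\theta)\,d\nu\Bigr).
$$
It suffices to make this integral smaller than $2\tau(r)+2\varepsilon$. The measurable function $\sqrt{(p+\delta)/(q+\delta)}$ achieves this for small $\delta>0$, because it makes the integrand at most $2\sqrt{(p+\delta)(q+\delta)}$. This function lies between two positive constants. Take for $\theta$ a sufficiently close smooth approximation to it in $L^1(\nu)$, with the same bounds. ∎

**Proof of existence and of the $A_2$ bound.** Lemma 4 applies to the measures of §2, since $k_s\ne0$ for $s>0$. Comparing it with (8) as $y\to\infty$ gives $\tau(r)=r$, that is,
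$$
dr=\sqrt{pq}\,d\nu .
$$
In particular, $S=\{pq>0\}$ has full Lebesgue measure. Put $w=\sqrt{p/q}$ on $S$. Then
$$
w\,dr=1_S\,d\alpha,\qquad dr/w=1_S\,d\beta .
$$
For every interval $I$, inequality (5) and Cauchy–Schwarz give
$$
\alpha(I)\int_I\frac1w\ \le\ \alpha(I)\beta(I)\ \le\ 2\kappa|I|^2\ \le\ 2\kappa\int_Iw\int_I\frac1w .
$$
So $\alpha(I)\le2\kappa\int_Iw$, and $\alpha$ is absolutely continuous. By symmetry, so is $\beta$. Neither measure then charges the complement of $S$, so $d\alpha=w\,dr$ and $d\beta=dr/w$.

Now Lemma 3 says that $\mu$ is spectral for $\operatorname{diag}(w,1/w)$, and (5) says that $[w]_{A_2}\le2\kappa$. ∎

The recovery formula of [1] is part of the construction: $\int_0^rw=\|k_r\|^2=k_r(0)$.

## 5. Uniqueness

Let $w$ now be any weight with $w,1/w\in L^1[0,a]$ for which $\mu$ is spectral. Let $\mathcal B_r$ be the image under $U$ of the pairs supported in $[0,r]$, and put $k_r=U(1_{[0,r]},0)$. Since $U$ is an isometry,
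$$
\langle F,k_r\rangle=F(0)\quad(F\in\mathcal B_r),\qquad K_r(z)=\sup\{|F(z)|^2:F\in\mathcal B_r,\ \|F\|\le1\}. \tag{9}
$$
Lemma 4 applies with $\tau(r)=r$.

By (2) and Fubini's theorem, $RU=UV$, where
$$
(VX)(s)=\Bigl(\int_s^aX_2\,d\beta,\ -\int_s^aX_1\,d\alpha\Bigr).
$$
This Volterra operator preserves support in $[0,r]$, and iterated integration gives $\|V^n\|\le C^n/n!$. Expanding $F\in\mathcal B_r$ in a power series, we get
$$
(R_zF)(x):=\frac{F(x)-F(z)}{x-z}=\sum_{n\ge0}z^n(R^{n+1}F)(x).
$$
Hence $z\mapsto R_zF$ is an entire $\mathcal B_r$-valued function of exponential type. Consequently $F(z)=F(0)+z(R_zF)(0)$ is of exponential type too. For nonreal $z$, choosing $F$ with $F(z)=1$ shows that $1/(x-z)\in L^2(\mu)$.

Suppose that $\tilde w$ is a second such weight, and mark its objects with tildes. Fix $0<s<t\le a$. We claim that
$$
\langle F,k_t\rangle=F(0)\qquad\text{for all }F\in\tilde{\mathcal B}_s. \tag{10}
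$$

For $F$ in $\mathcal B_t$ or in $\tilde{\mathcal B}_s$, consider the entire function of exponential type
$$
\Psi_F(z)=F(z)-z\langle R_zF,k_t\rangle .
$$
For nonreal $z$, with $x$ the variable of integration,
$$
\Psi_F(z)=F(z)\psi(z)+\Bigl\langle\frac z{z-x}F,\,k_t\Bigr\rangle,\qquad\text{where }\ \psi(z)=1+\Bigl\langle\frac z{x-z},\,k_t\Bigr\rangle. \tag{11}
$$
Choose $\delta\in(0,1]$ with $s\sqrt{1+\delta^2}<t$. Let $\Gamma$ be the union of the four open rays $|\operatorname{Re}z|=\delta|\operatorname{Im}z|>0$. On $\Gamma$ we have $|z/(z-x)|\le2$ for all real $x$.

If $F\in\mathcal B_t$, then $\Psi_F\equiv F(0)$ by (9). So (11) gives $|F(z)\psi(z)|\le3\|F\|\|k_t\|$ on $\Gamma$. Taking the supremum over $\|F\|\le 1$, we obtain
$$
|\psi(z)|^2\le9\|k_t\|^2/K_t(z),\qquad z\in\Gamma.
$$

If $F\in\tilde{\mathcal B}_s$, this bound and Lemma 4 give
$$
|F(z)\psi(z)|^2\le C\,\tilde K_s(z)/K_t(z)\longrightarrow0\qquad(z\to\infty,\ z\in\Gamma).
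$$
By (11) and dominated convergence, $\Psi_F(z)\to\langle F,k_t\rangle$ along $\Gamma$. The rays divide the plane into four sectors of opening less than $\pi$. By the Phragmén–Lindelöf principle, $\Psi_F$ is bounded, hence constant. Since $\Psi_F(0)=F(0)$, this proves (10).

Take $F=\tilde k_s$ in (10) and let $s\uparrow t$. We get $\langle\tilde k_t,k_t\rangle=\int_0^t\tilde w$. Interchanging the two weights gives $\langle k_t,\tilde k_t\rangle=\int_0^tw$. Thus $\int_0^tw=\int_0^t\tilde w$ for every $t$, and $w=\tilde w$ almost everywhere. The Theorem is proved. ∎

## 6. Two complements

### The linear bound is optimal

Take the standard example $\mu=dx+\pi m\delta_0$ with $m>0$. The sharp inequality $|f(0)|^2\le\frac r\pi\int|f|^2dx$ on $PW_r$ shows that the best constants in (1) are $c_1=1$ and $c_2=\kappa=1+ma$. It also gives
$$
\int_0^rw=\sup_{0\ne f\in PW_r}\frac{|f(0)|^2}{\|f\|^2}=\frac r{1+mr}.
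$$
Hence $w(r)=(1+mr)^{-2}$. Testing on $I=[0,a]$ yields
$$
[w]_{A_2}\ge\frac{\kappa^2+\kappa+1}{3\kappa}>\frac\kappa3 .
$$

### Measures that are not even

Nondegeneracy of the Hamiltonian without evenness was raised as a question in [1]. It was proved in [2] for densities bounded above and below; see also [8, 9]. Our existence proof adapts to every sampling measure.

Here, and only here, we quote the general Krein–de Branges type formula [10, §6]: *for a real integrable Hamiltonian $G\ge0$, the supremum of the exponential types of the Weyl–Titchmarsh transforms of functions supported in $[0,T]$ is $\int_0^T\sqrt{\det G}$.*

**Proposition.** *Every $\mu$ satisfying (1) is spectral, in the sense of [1], for a real integrable Hamiltonian $\mathcal H\ge0$ on $[0,a]$ such that $\det\mathcal H=1$ almost everywhere and*
$$
\det\Bigl(\frac1{|I|}\int_I\mathcal H\Bigr)\le2\kappa\qquad\text{for every interval }I\subset[0,a].
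$$

*Proof.* Lemma 1 does not use evenness. The conjugation $f(z)\mapsto\overline{f(\bar z)}$ commutes with $R$, $R^*$ and $P_r$. Choose $e$ real on $\mathbb R$. Then $k_r,\ell_r$ are real on $\mathbb R$, and $\langle De,e\rangle=0$ because it is both real and purely imaginary. So (4) and (6) hold with the same proofs.

Let $M(I)$ be the Gram matrix of $P_Ik$ and $-P_I\ell$. This defines a real matrix measure. Adding a real multiple of $k$ to $\ell$ changes neither (4) nor $\det M(I)$, and for a given $I$ it can make $P_Ik\perp P_I\ell$. The proof of (5) therefore gives $\det M(I)\le2\kappa|I|^2$.

As in Lemma 3, formula (6) shows that $\Theta=(A,-B)^T$ solves $J\,d\Theta=z\,dM\,\Theta$. It also shows that $X\mapsto\int\Theta^TdM\,X$ maps the elements of $L^2(M)$ supported in $[0,r]$ isometrically onto $PW_r$. In particular, $\nu=\operatorname{tr}M$ charges every interval. Write $dM=G\,d\nu$ and use $\nu([0,r])$ as the independent variable. The type formula gives $dr=\sqrt{\det G}\,d\nu$.

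Put $\mathcal H=G/\sqrt{\det G}$ on $S=\{\det G>0\}$, a set of full Lebesgue measure. Let $dM_0=\mathcal H\,dr=1_S\,dM$. Then $M_0(I)\le M(I)$, and Minkowski's determinant inequality gives $\det M_0(I)\ge|I|^2$. So the two eigenvalues of $M_0(I)^{-1/2}M(I)M_0(I)^{-1/2}$ are at least $1$, and their product is at most $2\kappa$. Hence $M(I)\le2\kappa M_0(I)$. Thus $M$ is absolutely continuous, and $dM=\mathcal H\,dr$. ∎

## References

1. R. V. Bessonov, *Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization*, Int. Math. Res. Not. (2018); arXiv:1603.07533.
2. R. V. Bessonov, *Wiener–Hopf operators admit triangular factorization*, J. Operator Theory 82 (2019), 237–249; arXiv:1805.08115.
3. R. V. Bessonov and S. A. Denisov, *A spectral Szegő theorem on the real line*, Adv. Math. 359 (2020); arXiv:1711.05671.
4. R. V. Bessonov and R. V. Romanov, *An inverse problem for weighted Paley–Wiener spaces*, Inverse Problems 32 (2016); arXiv:1509.08117.
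5. L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.
6. M. S. Brodskii, *Triangular and Jordan Representations of Linear Operators*, Amer. Math. Soc., 1971.
7. I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc., 1970.
8. N. Makarov and A. Poltoratski, *Etudes for the inverse spectral problem*, arXiv:2204.08395.
9. N. Makarov, A. Poltoratski and A. R. Zhang, *Problems in spectral analysis of canonical Hamiltonian systems*, arXiv:2603.13586.
10. R. Romanov, *Canonical systems and de Branges spaces*, arXiv:1408.6022.
11. L. A. Sakhnovich, *Factorization problems and operator identities*, Russian Math. Surveys 41 (1986), no. 1.
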